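# Identifiability and Minimax Rates for Multivariate Density Deconvolution with Unknown Heteroscedastic Errors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study recovery of the distribution of a $p$-dimensional vector $X$ from replicates $W_j=X+\Lambda\epsilon_j$, when both the law of the errors $\epsilon_j$ and the dependence of $\Lambda$ on $X$ are unknown. If $\Lambda$ is a Cholesky factor with diagonal blocks of size at most $d$, we show that $d+2$ replicates identify the law of $X$, with no completeness assumption. Thus $p+2$ replicates suffice for an arbitrary covariance function, and three suffice for componentwise variance functions. The number $d+2$ is sharp for martingale difference errors. For independent and identically distributed errors it is sharp when $d=1$ and at most one too large otherwise. Without triangularity, no finite number of replicates suffices.

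The proof gives an explicit estimator. For bounded $X$ and subexponential errors, it attains the minimax squared error rate $(\log\log n/\log n)^{2s}$ over densities of smoothness $s$, which is also the rate for known homoscedastic normal errors. Posteriors based on normal mixtures and B-splines contract at the minimax Wasserstein rate.

**Some Key Words**: Conditional heteroscedasticity, Covariance regression, Identifiability, Kotlarski's lemma, Measurement errors, Minimax rates, Multivariate density deconvolution, Posterior contraction.

**Short Title**: Heteroscedastic Multivariate Deconvolution

## 1 Introduction

In nutritional epidemiology and elsewhere, a vector $X$ of interest is seen only through a few noisy replicates. The law of the noise is unknown, and its spread usually changes with $X$. This article determines how many replicates are needed to recover the distribution of $X$ in this setting, and how accurately it can be recovered.

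For errors independent of $X$, the theory is well developed. Carroll and Hall (1988) and Fan (1991) found optimal rates when the error law is known. When it is unknown, Kotlarski (1967) showed that two replicates give identification, and estimators were studied by Li and Vuong (1998), Delaigle, et al. (2008) and Comte and Kappus (2015). For compactly supported densities of smoothness $s$, Capitao-Miniconi, et al. (2024) obtained the minimax rate $(\log\log n/\log n)^{2s}$ under very weak conditions on the errors. See also Meister (2007). Posterior contraction with known error laws is treated by Rousseau and Scricciolo (2024).

Much less is known under conditional heteroscedasticity. Staudenmayer, et al. (2008) and Sarkar, et al. (2014) developed univariate Bayesian methods. Scalar panel models with heterogeneous variances were identified by Botosaru and Sasaki (2018), Botosaru (2023) and, for normal shocks, Liu (2023).

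Our starting point is the multivariate model of Sarkar, et al. (2018), in which $\Lambda$ is a diagonal matrix of unknown functions. For identification they appealed to Hu and Schennach (2008). That route assumes completeness of a conditional density of the unobserved $X$, a property that cannot be read off the model's ingredients. They proved results on the support of their priors, and left open both consistency and more general covariance models. Roy and Sarkar (2021), working with a related model, noted that consistency for the latent law requires an inversion inequality, which they did not have.

We address these questions together, allowing $\Lambda$ to be any random Cholesky factor. Theorem 1 gives identification, and Theorem 2 shows where it fails. Theorem 3 shows that ignorance of the covariance function and of the error law costs nothing in minimax rate relative to known normal errors. Theorem 4 gives posterior contraction at that rate.

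The usual Fourier argument is unavailable because the model is not a convolution on $\mathbb R^p$. It is, however, a convolution on a noncommutative group of triangular affine maps. We use $d+1$ replicates to form a noisy copy of the latent map, through the equivariance of the Cholesky factor (James and Stein, 1961). One more replicate supplies an unbiased estimate of the first two conditional moments. The result is a triangular system of linear equations, a noncommutative form of Kotlarski's identity, whose inverse can be bounded sharply enough to give optimal rates.

Section 2 describes the models. Section 3 treats identifiability, Section 4 rates of convergence, and Section 5 posterior inference. Section 6 is a discussion. The longer proofs are in the Supplementary Materials.

## 2 Deconvolution Models

### 2.1 Conditionally Heteroscedastic Measurement Errors

We observe $n$ independent subjects with $m$ replicates each. Suppressing the subject index,
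$$W_j=X+\Lambda\epsilon_j,\qquad j=1,\dots,m. \tag{1}$$
The coordinates $1,\dots,p$ are divided into known blocks of consecutive indices, the largest of size $d$. The matrix $\Lambda$ is block diagonal and lower triangular, with positive diagonal. We put $\Sigma=\Lambda\Lambda^{\rm T}$.

The joint law of $(X,\Lambda)$ is unrestricted. In particular, $\Lambda$ may be any measurable function of $X$. The case $d=1$ contains the model of Sarkar, et al. (2018). The case $d=p$ is the general Cholesky model discussed in Section S.5.2 of their supplement.

Let $r=d+1$, and let $[\,\cdot\,]$ denote the block diagonal part of a matrix. For $w_1,\dots,w_r\in\mathbb R^p$ with mean $\bar w$, put
$$V(w)=\Big[r^{-1}\sum_{j=1}^r(w_j-\bar w)(w_j-\bar w)^{\rm T}\Big].$$
Call $(w_1,\dots,w_r)$ *regular* if $V(w)$ is nonsingular.

**Conditions 1.**

1. $(\epsilon_1,\dots,\epsilon_m)$ is independent of $(X,\Lambda)$.
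2. For each $j$, $E(\epsilon_j\mid\epsilon_1,\dots,\epsilon_{j-1})=0$ and $[E(\epsilon_j\epsilon_j^{\rm T}\mid\epsilon_1,\dots,\epsilon_{j-1})]=I$.
3. $(\epsilon_1,\dots,\epsilon_r)$ is regular with positive probability.

Suppose the errors are independent and identically distributed (i.i.d.) with a density, mean zero and finite variance. Then part 3 is automatic. Part 2 is a normalization, obtained by absorbing a constant Cholesky factor into $\Lambda$. Errors in different blocks may be dependent.

### 2.2 Replicates as Noisy Affine Maps

Let $G$ be the group of maps $g=(x,L):w\mapsto x+Lw$, with $L$ of the form required of $\Lambda$. We identify $g$ with the lower triangular matrix $(g_{\ell\ell'})_{0\le \ell,\ell'\le p}$ that has $g_{00}=1$, $g_{\ell0}=x_\ell$ and remaining part $L$. With $A=(X,\Lambda)\in G$, model (1) reads $W_j=A\epsilon_j$.

For regular $w$, let $\pi(w)\in G$ consist of $\bar w$ and the Cholesky factor of $V(w)$. The action of $G$ preserves regularity, and $\pi(gw_1,\dots,gw_r)=g\,\pi(w)$. Hence, on the observable event that $(W_1,\dots,W_r)$ is regular,
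$$\Gamma=AB,\qquad\text{where }\ \Gamma=\pi(W_1,\dots,W_r),\quad B=\pi(\epsilon_1,\dots,\epsilon_r).$$
All expectations involving $B$ or $\Gamma$ are restricted to this event. Let $\nu$ be the law of $A$, and $K$ the subprobability law of $B$.

Let $\theta$ be a list of first moments $\theta_{0\ell}$ and within-block raw second moments $\theta_{\ell\ell'}$, $1\le\ell\le\ell'$, regarded as free real variables. With the conventions $\theta_{00}=1$ and $\theta_{\ell'\ell}=\theta_{\ell\ell'}$, the group acts by
$$(g\theta)_{\ell\ell'}=\sum_{i\le\ell}\sum_{i'\le\ell'}g_{\ell i}\,g_{\ell'i'}\,\theta_{ii'} . \tag{2}$$
Let $o$ be the list $(0,I)$. Then $Ao=(X,[XX^{\rm T}]+\Sigma)$, which determines $A$. The statistic $Z=(W_{r+1},[W_{r+1}W_{r+1}^{\rm T}])$ satisfies
$$E(Z\mid A,\epsilon_1,\dots,\epsilon_r)=Ao. \tag{3}$$

Give the coordinate $a=(\ell,\ell')$ the *height* $h(a)=\ell+\ell'$. A monomial $\theta^\beta$ has height $h(\beta)=\sum_a\beta_ah(a)$. Let $\mathcal P_N$ be the span of the monomials of height at most $N$. By (2),
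$$(g\theta)^\beta=\lambda_\beta(g)\,\theta^\beta+\text{terms of smaller height},\qquad \lambda_\beta(g)=\prod_{(\ell,\ell')}(g_{\ell\ell}\,g_{\ell'\ell'})^{\beta_{\ell\ell'}}>0. \tag{4}$$

Call a linear operator on polynomials *positive triangular* if it sends each monomial to a positive multiple of itself plus terms of smaller height. Such operators form a group. For a signed measure $\delta$ on $G$ with finite moments, define
$$(T_\delta F)(\theta)=\int F(g\theta)\,\delta(dg),\qquad \delta_a(dg)=(go)_a\,\delta(dg).$$
Then $T_\delta$ preserves each $\mathcal P_N$, and $T_{\delta*\delta'}=T_{\delta'}T_\delta$, where $*$ is convolution on $G$. By (4), $T_\delta$ is positive triangular whenever $\delta$ is positive and nonzero.

## 3 Model Identifiability

### 3.1 Sufficiency of $d+2$ Replicates

**Theorem 1.** *Let $m\ge d+2$ and let Conditions 1 hold.*

1. *Among models in which $X$, $\Lambda$ and the errors have finite moments of all orders, the law of $(W_1,\dots,W_{d+2})$ determines all joint moments of $(X,\Sigma)$. It therefore determines the law of $X$ whenever $E\exp(c|X|)<\infty$ for some $c>0$.*
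2. *Among models in which $\nu$ has compact support in $G$, the law of $(W_1,\dots,W_{d+2})$ determines the law of $(X,\Lambda)$. Here the errors need only two moments.*

Part 2 covers bounded $X$ with any continuous, positive definite function $\Sigma(X)$, and it identifies that function as well. Both parts rest on the following lemma. For $\beta\ne0$, let $a=a(\beta)$ be the first coordinate with $\beta_a>0$, and let $e_a$ be the corresponding unit vector.

**Lemma 1.** *Let $\nu$ be a nonzero positive measure on $G$ with finite moments, and let $S$ be positive triangular. Define*
$$P_\beta=ST_\nu\theta^\beta,\qquad R_0=P_0,\qquad R_\beta=P_\beta-ST_{\nu_a}\theta^{\beta-e_a}\quad(\beta\neq0).$$
*There is exactly one linear functional $J$ on polynomials such that*
$$J(R_0)=1,\qquad J(R_\beta)=0\quad(\beta\ne0). \tag{5}$$
*It satisfies $J(P_\beta)=\int(go)^\beta\,\nu(dg)/\nu(G)$ for all $\beta$.*

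*Proof.* Each $R_\beta$ is a positive multiple of $\theta^\beta$ plus terms of smaller height. So the $R_\beta$ form a basis, and (5) has a unique solution. Put $J_*(F)=(S^{-1}F)(o)/\nu(G)$. Then
$$J_*(P_\beta)=\frac{\int (go)^\beta\,\nu(dg)}{\nu(G)},\qquad J_*(ST_{\nu_a}\theta^{\beta-e_a})=\frac{\int (go)_a(go)^{\beta-e_a}\,\nu(dg)}{\nu(G)} .$$
The two right-hand sides agree, and $J_*(P_0)=1$. Thus $J_*$ solves (5), and $J=J_*$. ∎

For an integer $k\ge0$, let $\chi(g)=(\det L)^{2k}$, so that $\chi(gg')=\chi(g)\chi(g')$. Apply Lemma 1 to the measure $\chi\nu$, with $S=T_{\chi K}$. By (3) and the independence of $A$ and $B$,
$$P_\beta(\theta)=E\{\chi(\Gamma)(\Gamma\theta)^\beta\},\qquad R_\beta(\theta)=E\big[\chi(\Gamma)\{(\Gamma\theta)_a-Z_a\}(\Gamma\theta)^{\beta-e_a}\big]. \tag{6}$$
The coefficients of these polynomials are expectations of known functions of the data. Solving (5) therefore yields
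$$\mathfrak m(\theta^\beta):=J(P_\beta)=E\{\chi(A)(Ao)^\beta\}/E\chi(A). \tag{7}$$
Taking $k=0$ proves part 1 of Theorem 1. Part 2 is proved in Section S.1.

Formula (7) is a smooth function of finitely many expectations. Under the assumptions of part 1, replacing them by sample means gives a $\sqrt n$-consistent, asymptotically normal estimator of each moment of $(X,\Sigma)$.

### 3.2 Failure of Identifiability

**Theorem 2.** *In each of the following settings, two models with different densities of $X$ give the same law to $(W_1,\dots,W_m)$. In all of them, $X$, $\Lambda$ and the errors have finite exponential moments near zero.*

1. *Any block structure, $m=d+1$, and Conditions 1. Moreover, the first $d$ errors are i.i.d. with the same law in both models.*
2. *$p=1$, $m=2$, and $W_j=X+\sigma(X)\epsilon_j$, with i.i.d. bounded errors that have a density. One model is homoscedastic. The other has uniform errors and a smooth, nondecreasing $\sigma$, bounded away from zero and infinity. The two densities of $X$ are smooth and have disjoint supports.*
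3. *$p=2$, any finite $m$, and $W_j=X+\Lambda(X)\epsilon_j$, where $\Lambda(X)$ is invertible and linear in $X$ but not triangular. The errors are i.i.d. with a smooth positive density, and $X$ is bounded. The function $\Lambda$ and the error density are the same in both models.*

Theorems 1 and 2 show that $d+2$ replicates are necessary and sufficient under Conditions 1 with exponential moments. For i.i.d. errors, the number needed lies between $\max(3,d+1)$ and $d+2$.

Part 2 shows that Kotlarski's two-replicate conclusion does not survive monotone heteroscedasticity. Part 3 shows that a structural restriction on $\Lambda$ is indispensable, since completeness can fail in a smooth model with known ingredients.

## 4 Rates of Convergence

From here on, $m\ge d+2$ is fixed and $\rho_n=\log\log n/\log n$. Let $\mathcal M$ be the class of models that satisfy Conditions 1 and the following conditions, for a given $M>1$.

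**Conditions 2.**

1. $|X|\le M$, the entries of $\Lambda$ lie in $[-M,M]$, and its diagonal entries are at least $1/M$.
2. $E\exp(|\epsilon_j|/M)\le M$ for all $j$.
3. With probability at least $1/M$, $B$ is defined and its diagonal entries are at least $1/M$.

No smoothness is assumed of the covariance function, and nothing is assumed about the characteristic function of the errors. Let $\mu_X$ and $\phi_X$ be the law and characteristic function of $X$. For $s>0$, let $\mathcal M_s\subset\mathcal M$ consist of the models in which $X$ has a density $f_X$ with Sobolev norm $\|f_X\|_{H^s}\le M$.

For a small constant $c_0>0$, put
$$k=\lfloor c_0/\rho_n\rfloor,\qquad L_0=\lceil4M^{4p}\rceil,\qquad N=p(p+1)L_0k,\qquad \tau_n=k/(e^2M).$$
The estimator is built in three steps.

**Step 1.** For $h(\beta)\le N$, estimate the coefficients in (6) by sample means. Subjects with $\max_{j\le d+2}|W_j|>(\log n)^2$ contribute zero.

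**Step 2.** Solve the triangular system (5) with these coefficients. Define the linear functional $\widehat{\mathfrak m}$ on $\mathcal P_N$ by $\widehat{\mathfrak m}(\theta^\beta)=\widehat J(\widehat P_\beta)$.

**Step 3.** Let $\Delta(\theta)$ be the determinant of the block diagonal matrix with entries $\theta_{\ell\ell'}-\theta_{0\ell}\theta_{0\ell'}$. It has height $p(p+1)$, and $\Delta(go)^k=\chi(g)$. With $\iota^2=-1$, put
$$Q=\sum_{j=0}^{(L_0-1)k}\binom{k+j-1}{j}\Big(1-\frac{\Delta}{M^{2p}}\Big)^j,\qquad F_u=\sum_{j=0}^k\frac{(\iota\sum_\ell u_\ell\theta_{0\ell})^j}{j!},\qquad \widehat\phi(u)=\frac{\widehat{\mathfrak m}(QF_u)}{\widehat{\mathfrak m}(Q)} .$$
We project $\widehat\phi(u)$ onto the unit disc, and set it to zero if it is undefined.

The weight $\chi$ damps nearly singular sample covariance matrices, which keeps the triangular system stable. The polynomial $Q$ then removes the weight. Extrapolating a characteristic function by polynomials follows Meister (2007) and Capitao-Miniconi, et al. (2024). For fixed $p$ and $M$, computing the coefficients of $\widehat\phi$ takes $n$ times a power of $\log n$ operations.

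**Lemma 2.** *Let $0<\kappa<1$, and let $c_0$ be small enough, depending only on $(p,M,\kappa)$. For all large $n$, uniformly over $\mathcal M$,*
$$\Pr\Big\{\sup_{|u|\le\tau_n}|\widehat\phi(u)-\phi_X(u)|>4e^{-k}\Big\}\le\exp(-n^{1-\kappa}).$$

Fix $c_0$ as for $\kappa=1/2$. Let $\widehat f$ be the inverse Fourier transform of $\widehat\phi(u)1(|u|\le\tau_n)$. Let $\widehat\mu$ be a law on $\{|x|\le M\}$ whose characteristic function minimizes, to within $e^{-k}$, the supremum distance to $\widehat\phi$ on $\{|u|\le\tau_n\}$. Write $d_W$ for the first-order Wasserstein distance.

**Theorem 3.**

1. *For every $s>0$ and all large $n$,*
$$\sup_{\mathcal M_s}E\|\widehat f-f_X\|_2^2\le C\rho_n^{2s},\qquad \sup_{\mathcal M}E\,d_W(\widehat\mu,\mu_X)\le C\rho_n .$$
2. *If $M$ is large enough, depending on $(p,s)$, no estimator improves either bound by more than a constant factor. This remains true when it is known that $\Lambda=I$ and the errors are i.i.d. standard normal.*

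The estimator does not depend on $s$. The rates are unchanged if only $n^c$ randomly chosen subjects have $d+2$ replicates, for any $c>0$.

## 5 Posterior Inference

Let $\Pi$ be a prior on models $\eta\in\mathcal M$ under which $(W_1,\dots,W_m)$ has a jointly measurable density $p_\eta$. Let $\mu_\eta$, $\phi_\eta$ and $f_\eta$ be the corresponding law, characteristic function and density of $X$. The data come from $\eta_0\in\mathcal M$.

**Theorem 4.** *Suppose that, for some $b>0$ and all small $\delta>0$,*
$$\Pi\{d_{KL}(p_{\eta_0},p_\eta)\le\delta\}\ge\exp(-\delta^{-b}). \tag{8}$$
*Then, for some $C$, $\Pi\{d_W(\mu_\eta,\mu_{\eta_0})>C\rho_n\mid\text{data}\}\to0$ in probability. If also $\eta_0\in\mathcal M_s$ and $\Pi(\mathcal M_s)=1$, the same holds for the event $\|f_\eta-f_{\eta_0}\|_2>C\rho_n^s$.*

No entropy condition is needed. Condition (8) holds for the following variant of the prior of Sarkar, et al. (2018), whose three parts are independent. Fix $M_1>1$ and $\mathcal X=[-1,1]^p$. Each mixture has a geometric number $N_0$ of components and ${\rm Dir}(\alpha/N_0,\dots,\alpha/N_0)$ weights.

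1. The density $f_X$ is a mixture of normal kernels, each truncated to $\mathcal X$, with uniform means on $\mathcal X$ and inverse Wishart covariances.
2. The free entries of $\Lambda(X)$ are tensor product B-splines of fixed degree, with a geometric number of equidistant knots per axis. Their coefficients are independent and uniform, on $[1/M_1,M_1]$ for diagonal entries and on $[-M_1,M_1]$ otherwise.
3. The errors are i.i.d. from a normal mixture whose component parameters are uniform on $\mathcal K=\{(\mu,\Omega):|\mu|\le M_1,\ I/M_1\le\Omega\le M_1I\}$. The mixture is then centered and standardized by blockwise Cholesky factors.

**Corollary 1.** *Let the true $X$ have any law on $\mathcal X$. Let the true $\Lambda(\cdot)$ be Hölder continuous, with entries in the above ranges. Let the errors be i.i.d. from the standardization of any normal mixture with mixing measure on $\mathcal K$. Then the posterior of $\mu_X$ contracts in $d_W$ at the rate $\rho_n$.*

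## 6 Discussion

The number of replicates needed is governed by the size of the covariance blocks, and not by the dimension of $X$. Four recalls per subject, as in the dietary study analyzed by Sarkar, et al. (2018), support unrestricted covariance functions within pairs of nutrients, for any number of pairs.

The method also applies to regression. Suppose an outcome $Y$, jointly with $(X,\Lambda)$, is independent of the errors. With $k=0$ and bounded $H$, the proof of Lemma 1 gives $J[E\{H(Y)(\Gamma\theta)^\beta\}]=E\{H(Y)(Ao)^\beta\}$. So the joint law of $(X,Y)$ is identified under the assumptions of part 1 of Theorem 1, including its exponential moment condition.

Several questions remain.

- For i.i.d. errors and $d\ge2$, we have not decided between $d+1$ and $d+2$ replicates.
- The examples in parts 1 and 2 of Theorem 2 have unbounded $X$, so they do not show that part 2 of Theorem 1 is sharp.
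- Our rates are worst-case rates for subexponential errors. Faster rates may hold for ordinary smooth errors.
- Theorem 4 concerns the full posterior, and not the two-stage approximation used by Sarkar, et al. (2018).

## References

Botosaru, I. (2023). Time-varying unobserved heterogeneity in earnings shocks. *Journal of Econometrics*, 235, 1378–1393.

Botosaru, I. and Sasaki, Y. (2018). Nonparametric heteroskedasticity in persistent panel processes: an application to earnings dynamics. *Journal of Econometrics*, 203, 283–296.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Annals of Statistics*, 39, 1012–1041.

Capitao-Miniconi, J., Gassiat, É. and Lehéricy, L. (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.

Carroll, R. J. and Hall, P. (1988). Optimal rates of convergence for deconvolving a density. *Journal of the American Statistical Association*, 83, 1184–1186.

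Comte, F. and Kappus, J. (2015). Density deconvolution from repeated measurements without symmetry assumption on the errors. *Journal of Multivariate Analysis*, 140, 31–46.

Delaigle, A., Hall, P. and Meister, A. (2008). On deconvolution with repeated measurements. *Annals of Statistics*, 36, 665–685.

Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Annals of Statistics*, 19, 1257–1272.

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Annals of Statistics*, 28, 500–531.

Giné, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. *Annals of Statistics*, 39, 2883–2911.

Hu, Y. and Schennach, S. (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica*, 76, 195–216.

James, W. and Stein, C. (1961). Estimation with quadratic loss. *Proceedings of the Fourth Berkeley Symposium*, 1, 361–379.

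Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. *Pacific Journal of Mathematics*, 20, 69–76.

Li, T. and Vuong, Q. (1998). Nonparametric estimation of the measurement error model using multiple indicators. *Journal of Multivariate Analysis*, 65, 139–165.

Liu, L. (2023). Density forecasts in panel data models: a semiparametric Bayesian perspective. *Journal of Business & Economic Statistics*, 41, 349–363.

Meister, A. (2007). Deconvolving compactly supported densities. *Mathematical Methods of Statistics*, 16, 63–76.

Ore, O. (1931). Linear equations in non-commutative fields. *Annals of Mathematics*, 32, 463–477.

Rousseau, J. and Scricciolo, C. (2024). Wasserstein convergence in Bayesian and frequentist deconvolution models. *Annals of Statistics*, 52, 1691–1715.

Roy, A. and Sarkar, A. (2021). Bayesian semiparametric multivariate density deconvolution via stochastic rotation of replicates. arXiv:2107.06436.

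Sarkar, A., Mallick, B. K., Staudenmayer, J., Pati, D. and Carroll, R. J. (2014). Bayesian semiparametric density deconvolution in the presence of conditionally heteroscedastic measurement errors. *Journal of Computational and Graphical Statistics*, 23, 1101–1125.

Sarkar, A., Pati, D., Chakraborty, A., Mallick, B. K. and Carroll, R. J. (2018). Bayesian semiparametric multivariate density deconvolution. *Journal of the American Statistical Association*, 113, 401–416. Section numbers refer to arXiv:1404.6462.

Staudenmayer, J., Ruppert, D. and Buonaccorsi, J. P. (2008). Density estimation in the presence of heteroscedastic measurement error. *Journal of the American Statistical Association*, 103, 726–736.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Annals of Statistics*, 48, 1981–2007.

# Supplementary Materials

Section S.1 completes the proof of Theorem 1, and Section S.2 proves Theorem 2. Sections S.3 and S.4 prove Lemma 2 and Theorem 3. Section S.5 proves Theorem 4 and Corollary 1.

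## S.1 Proof of Part 2 of Theorem 1

Let $(\nu,K)$ and $(\nu',K')$ come from two models with the same observed law. Computing $EH(\Gamma)$ and $E\{Z_aH(\Gamma)\}$ for bounded $H$ gives
$$\nu*K=\nu'*K',\qquad \nu_a*K=\nu_a'*K'. \tag{S.1}$$
Since $K$ and $K'$ may lack higher moments, we eliminate them by constructing approximate common multiples, in the spirit of Ore (1931). In this section, all measures other than $K$, $K'$ and their images are finite, signed and compactly supported.

Write $g=ut$, where $u\in G$ has unit diagonal and $t\in G$ is diagonal. The diagonal subgroup is isomorphic to $\mathbb R^p$. Give each free coordinate $u_{\ell\ell'}$, $\ell>\ell'\ge0$, the weight $\ell-\ell'$, and let ${\rm wt}(\alpha)$ be the total weight of the monomial $u^\alpha$. Let $\delta^{(\alpha)}$ be the image of the measure $u^\alpha\delta$ under $g\mapsto t$, and put $\bar\delta=\delta^{(0)}$. Define
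$$\mathcal I_j=\{\delta:\delta^{(\alpha)}=0\text{ whenever }{\rm wt}(\alpha)<j\}.$$
By (2), the coefficients of $(g\theta)^\beta$ are combinations of monomials $u^\alpha$ of weight at most $h(\beta)$, multiplied by functions of $t$. Hence
$$\delta\in\mathcal I_{N+1}\quad\Longrightarrow\quad T_\delta=0\text{ on }\mathcal P_N. \tag{S.2}$$

**Lemma S.1.** *If $\delta*K=\delta'*K'$ and $\delta\in\mathcal I_j$, then $\delta'\in\mathcal I_j$.*

*Proof.* For $s>0$, let $g^{[s]}$ have entries $s^{\ell-\ell'}g_{\ell\ell'}$. This is an automorphism of $G$, and $(ut)^{[s]}\to t$ as $s\to0$.

Fix $\alpha$ of weight $i$, and let $H(ut)=u^\alpha\zeta(u)\psi(t)$. Here $\zeta$ and $\psi$ are smooth with compact support, and $\zeta=1$ near the identity. We claim that, for every $\delta\in\mathcal I_i$,
$$s^{-i}\int H(g^{[s]})\,(\delta*K)(dg)\ \longrightarrow\ \int\psi\,d(\delta^{(\alpha)}*\bar K)\qquad(s\to0). \tag{S.3}$$

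The integral on the left equals $\int\Phi_s(u^{[s]}t)\,\delta(dg)$, where $\Phi_s(g)=\int H(g\tilde g^{[s]})K(d\tilde g)$. Because $H$ has compact support, every $g$-derivative of $H(g\tilde g)$ is bounded for $g$ in a compact set, uniformly in $\tilde g\in G$. By dominated convergence, $\Phi_s$ and all its derivatives converge locally uniformly to those of
$$\Phi_0(ut)=u^\alpha\zeta(u)\int\psi(t\tilde t)\,\bar K(d\tilde t).$$

Expand $\Phi_s(u^{[s]}t)$ in the coordinates of $u^{[s]}$ to order $i$. Terms of weight below $i$ integrate to zero against $\delta$. Terms of weight above $i$, and the remainder, are $O(s^{i+1})$. Among the terms of weight $i$, only $u^\alpha$ has a nonzero limiting coefficient. This proves (S.3).

Now suppose $\delta'\in\mathcal I_i$ for some $i<j$, as holds trivially for $i=0$. Applying (S.3) to both models gives $\delta'^{(\alpha)}*\bar K'=\delta^{(\alpha)}*\bar K=0$ for every $\alpha$ of weight $i$. The Fourier transform of $\bar K'$ is nonzero near the origin, and that of $\delta'^{(\alpha)}$ is entire. Hence $\delta'^{(\alpha)}=0$ and $\delta'\in\mathcal I_{i+1}$. Induction finishes the proof. ∎

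**Lemma S.2.** *For every $\delta$ and $j$, there are measures $b_1$ and $b_2$, with $b_1$ positive and nonzero, such that $b_1*\delta-b_2*\nu\in\mathcal I_j$.*

*Proof.* The case $j=0$ is trivial. Suppose $\eta=b_1*\delta-b_2*\nu\in\mathcal I_j$. For a measure $c$ on the diagonal subgroup,
$$(c*\eta)^{(\alpha)}=(\omega_\alpha c)*\eta^{(\alpha)},\qquad \omega_\alpha(t)=\prod_{\ell>\ell'}(t_{\ell\ell}/t_{\ell'\ell'})^{\alpha_{\ell\ell'}}.$$
Let $c$ be the convolution of the positive measures $\omega_\alpha^{-1}\bar\nu$ over all $\alpha$ of weight $j$. Each $\omega_\alpha$ is multiplicative, so for each such $\alpha$ we have $\omega_\alpha c=\bar\nu*c_\alpha$ for some measure $c_\alpha$.

Monomials are linearly independent. We may therefore choose finitely supported measures $q_\alpha(du)$ with $\int u^{\alpha'}dq_\alpha=1(\alpha'=\alpha)$ whenever ${\rm wt}(\alpha')\le j$. Put
$$\xi(du\,dt)=\sum_{{\rm wt}(\alpha)=j}q_\alpha(du)\,(c_\alpha*\eta^{(\alpha)})(dt).$$
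Then $\xi\in\mathcal I_j$, and $\xi^{(\alpha)}=c_\alpha*\eta^{(\alpha)}$ for $\alpha$ of weight $j$.

We have $(ut)(\tilde u\tilde t)=(u\,t\tilde ut^{-1})(t\tilde t)$. Also, $(u\,t\tilde ut^{-1})^\alpha$ equals $u^\alpha$ plus terms of smaller weight in $u$. Thus $(\xi*\nu)^{(\alpha)}=\xi^{(\alpha)}*\bar\nu$ whenever ${\rm wt}(\alpha)\le j$. The diagonal subgroup is commutative, so $c*\eta-\xi*\nu\in\mathcal I_{j+1}$. Replace $(b_1,b_2)$ by $(c*b_1,\ c*b_2+\xi)$. ∎

Apply Lemma S.2 with $\delta=\nu_a$ and $j=N+1$. By (S.1) and Lemma S.1, $b_1*\nu'_a-b_2*\nu'$ also belongs to $\mathcal I_{N+1}$. By (S.2), on $\mathcal P_N$,
$$T_\nu^{-1}T_{\nu_a}=T_{b_2}T_{b_1}^{-1}=T_{\nu'}^{-1}T_{\nu'_a}.$$
As $N$ is arbitrary, the positive triangular operator $S=T_{\nu'}T_\nu^{-1}$ satisfies $ST_\nu=T_{\nu'}$ and $ST_{\nu_a}=T_{\nu'_a}$.

The pairs $(\nu,S)$ and $(\nu',\text{identity})$ therefore produce the same polynomials $P_\beta$ and $R_\beta$ in Lemma 1. So $go$ has the same moments under $\nu$ and $\nu'$. Both measures have compact support, and $g\mapsto go$ is injective. Hence $\nu=\nu'$. ∎

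## S.2 Proof of Theorem 2

### S.2.1 Part 1

It suffices to treat one block of size $d$. Any other coordinates can be given independent standard normal errors, with the same latent law in both models.

Choose $v_1,\dots,v_d\in\mathbb R^{d-1}$ with $\sum_iv_i=0$ and $d^{-1}\sum_iv_iv_i^{\rm T}=I$. For $d=1$ these vectors are empty. Let the basic error be $(v_i,e)$, with label $i$ uniform on $\{1,\dots,d\}$ and $e$ independent standard normal.

The elements of $G$ that fix the first $d-1$ coordinates act as $(v_i,e)\mapsto(v_i,z_i+\sigma e)$, with $z\in\mathbb R^d$ arbitrary and $\sigma>0$. They compose as $(z,\sigma)(z',\sigma')=(z+\sigma z',\sigma\sigma')$. The last coordinate of the translation part is the average $\bar z$.

Put $v=\sigma^2$, and let $q^{(j)}_{z,v}$ be the joint density of $j$ i.i.d. basic errors transformed by $(z,\sigma)$. We use the classical fact that the normal density solves the heat equation. Define
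$$\mathcal H=\partial_v-\tfrac12\sum_i\partial_{z_i}^2,\qquad \mathcal D=\mathcal H^3\prod_{i=1}^d\partial_{z_i}^3 .$$
For $F$ in the span of $1$, $v$, $z_i$ and $z_iz_{i'}$, we have
$$\mathcal D\{F\,q^{(d)}_{z,v}\}=0. \tag{S.4}$$
Indeed, if some label $i$ is absent from the $d$ observations, then $q^{(d)}$ does not depend on $z_i$, and $\partial_{z_i}^3$ annihilates the product. Otherwise each label occurs once, so $\mathcal Hq^{(d)}=0$. Repeated use of $\mathcal H(Fq)=(\mathcal HF)q+F\mathcal Hq-\nabla_zF\cdot\nabla_zq$ then gives $\mathcal H^3(Fq^{(d)})=0$.

Take a smooth, nonzero $\psi\ge0$ with compact support in $\mathbb R^d\times(0,1)$. Define a signed measure $D$ of total mass zero by $\int H\,dD=\int\psi\,\mathcal DH\,dz\,dv$, and put
$$\tilde q=q^{(d+1)}_{0,1}+c\int q^{(d+1)}_{z,v}\,dD .$$
Since $v<1$ on the compact support of $D$, the ratio $\tilde q/q^{(d+1)}_{0,1}$ lies in $[1/2,2]$ for small $c>0$.

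The first and second moments of a transformed error are functions $F$ of the type in (S.4). So, under $\tilde q$, the first $d$ errors are i.i.d. basic errors, and the last has conditional mean zero and conditional covariance $I$. Regularity has positive probability, since it holds almost surely when all labels occur. Both error laws therefore satisfy Conditions 1.

Let $\nu_0$ have density proportional to $\exp(-\sum_i|z_i|)$ on $\{z\in\mathbb R^d,\ 0<\sigma<1\}$. Its right translate by $(z',\sigma')$, with $\sigma'<1$, has density at most $\exp(\sum_i|z'_i|)/\sigma'$ times that of $\nu_0$. Thus $\nu_1=\nu_0+c\,\nu_0*D$ is a probability measure with exponential moments, for small $c$. By associativity, $(\nu_1,q^{(d+1)}_{0,1})$ and $(\nu_0,\tilde q)$ give the same observed law.

Finally, $\int\bar z^{\,j}dD$ vanishes for $j<3d+6$ and is nonzero for $j=3d+6$. So the moments of $X_d=\bar z$ under $\nu_0$ and $\nu_1$ first differ at order $3d+6$. Adding an independent standard normal vector to $X$ preserves these conclusions and gives $X$ a density. ∎

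### S.2.2 Part 2

Let $I_j$ be the indicator of $[j,j+1)$, and let $q_j=(2I_j+I_{j+1})/3$. Write $q^{\otimes2}$ for $q(w_1)q(w_2)$. Then
$$q_j^{\otimes2}=\tfrac29(I_j+I_{j+1})^{\otimes2}+\tfrac29I_j^{\otimes2}-\tfrac19I_{j+1}^{\otimes2}.$$
With geometric weights, the last two terms telescope:
$$\sum_{j\ge0}2^{-j-1}q_j^{\otimes2}=\frac19I_0^{\otimes2}+\frac89\sum_{j\ge0}2^{-j-1}\Big(\frac{I_j+I_{j+1}}2\Big)^{\otimes2}.$$
The left side is a homoscedastic model with $X\in\{j+5/6:j\ge0\}$. The right side has uniform errors, with standard deviation $12^{-1/2}$ at $X=1/2$ and $3^{-1/2}$ at $X=1,2,\dots$.

In both models, add to $X$ an independent variable with a smooth density supported in $(0,1/8)$. The observed laws still agree, and the two densities of $X$ have disjoint supports. For the second model, take a smooth nondecreasing $\sigma$ equal to $12^{-1/2}$ on $(-\infty,5/8]$ and to $3^{-1/2}$ on $[1,\infty)$. ∎

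### S.2.3 Part 3

Identify $\mathbb R^2$ with $\mathbb C$. Let $\xi_1,\xi_2,\dots$ be i.i.d. with the positive density
$$(2\pi)^{-1}e^{-|w|^2/2}\{1+{\rm Re}(w)\,e^{-|w|^2/2}\},$$
whose mean is $1/4$. Put $W_j=4X\xi_j$. This has the stated form, with $\epsilon_j$ the standardized $\xi_j$, and with $\Lambda(X)$ equal to multiplication by $4X$ composed with ${\rm cov}(\xi_j)^{1/2}$.

Let $X=Re^{\iota\vartheta}$, where $R$ is independent of $\vartheta$ and has a smooth density supported in $(1,2)$. The conditional density of one replicate is a trigonometric polynomial of degree one in $\vartheta$. That of $m$ replicates thus has degree at most $m$. Hence the densities $(2\pi)^{-1}$ and $(2\pi)^{-1}\{1+\cos((m+1)\vartheta)\}$ for $\vartheta$ give the same observed law. ∎

## S.3 Proof of Lemma 2

Constants $C$ depend only on $(p,M)$ and may change from line to line. We take $k\ge2$, and recall that $N\le Ck$.

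Let $\mathbf P$ and $\mathbf R$ be the square matrices whose rows hold the coefficients of $P_\beta$ and $R_\beta$, for $h(\beta)\le N$. Their dimension is at most $k^C$. By (5) and (7), the vector of values $\mathfrak m(\theta^\beta)$ is the column of $\mathbf P\mathbf R^{-1}$ indexed by $\beta=0$. We use the maximum absolute row sum norm.

Put $W^*=2+\max_{j\le d+2}|W_j|$. The entries of $\Gamma$ are bounded by $W^*$. So the absolute coefficients of each random polynomial in (6) sum to at most $(W^*)^{Ck}$. Conditions 2 give $E(W^*)^j\le(Cj)^j$ for $j\ge1$. Hence
$$\|\mathbf P\|+\|\mathbf R\|\le k^{Ck}. \tag{S.5}$$

**Lemma S.3.** *Uniformly over $\mathcal M$, $\|\mathbf R^{-1}\|\le k^{Ck}$.*

*Proof.* The diagonal entries of $\mathbf R$ are $D_\beta=E\{\chi(\Gamma)\lambda_\beta(\Gamma)\}$. With probability at least $1/M$, all diagonal entries of $\Gamma$ are at least $M^{-2}$. Thus $D_\beta\ge e^{-Ck}$.

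Let $r_{\beta,j}$ be the sum of the absolute coefficients of $R_\beta$ at height $h(\beta)-j$. We show that
$$r_{\beta,j}\le k^{Cj}D_\beta\qquad(j\ge1). \tag{S.6}$$
For $j>k$, this follows from (S.5) and the lower bound on $D_\beta$.

For $j\le k$, put $\xi(g)=\max_{\ell,\ell'}|g_{\ell\ell'}|\cdot\max_\ell g_{\ell\ell}^{-1}$. Both factors are at least one, since $g_{00}=1$. The monomial $\theta^\beta$ contains at most $N$ nonzero indices, counted with multiplicity. A term in the expansion of $(g\theta)^\beta$ by (2) is obtained by lowering some of these indices. There are at most $N^j$ ways to lower their total by $j$. Each way replaces at most $j$ diagonal factors $g_{\ell\ell}$ by entries of the same row, which are bounded by $\xi(g)g_{\ell\ell}$. The absolute coefficients at height $h(\beta)-j$ therefore sum to at most $\lambda_\beta(g)\{N\xi(g)\}^j$.

In the other term of $R_\beta$, (3) allows us to replace $Z_a$ by the bounded variable $(Ao)_a$. Since $\lambda_{\beta-e_a}\le\xi^2\lambda_\beta$ and $h(a)\ge1$, we obtain
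$$r_{\beta,j}\le CN^jE\{(\chi\lambda_\beta\xi^{2j})(\Gamma)\}.$$

The factor $\chi=\prod_\ell g_{\ell\ell}^{2k}$ cancels the negative power in $\xi^{2k}$. Hence
$$E\{(\chi\lambda_\beta\xi^{2k})(\Gamma)\}\le E(W^*)^{Ck}\le k^{Ck}.$$
Jensen's inequality, under the probability measure weighted by $\chi\lambda_\beta/D_\beta$, now gives
$$E\{(\chi\lambda_\beta\xi^{2j})(\Gamma)\}/D_\beta\le(k^{Ck}/D_\beta)^{j/k}\le k^{Cj}.$$
This proves (S.6).

Let $\mathbf Rx=y$ with $\|y\|_\infty\le1$, and put $x_h=\max_{h(\beta)=h}|x_\beta|$. By (S.6),
$$x_h\le e^{Ck}+\sum_{j=1}^hk^{Cj}x_{h-j}.$$
Induction gives $x_h\le e^{Ck}(3k^C)^h$. Since $h\le N\le Ck$, the lemma follows. ∎

*Sampling error.* By the Cauchy–Schwarz inequality, the truncation in Step 1 biases each coefficient by at most $k^{Ck}\exp\{-(\log n)^2/C\}$. This is less than $1/n$ for large $n$. The truncated summands are bounded by $(\log n)^{Ck}\le n^{Cc_0}$.

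For small $c_0$, Hoeffding's inequality and a union bound show that all entries of $\widehat{\mathbf P}-\mathbf P$ and $\widehat{\mathbf R}-\mathbf R$ are at most $2n^{-\kappa/4}$ in absolute value, except with probability $\exp(-n^{1-\kappa})$. We work on this event.

We have $k^{Ck}\le n^{Cc_0}$. So, for small $c_0$, Lemma S.3 gives $\|\mathbf R^{-1}\|\,\|\widehat{\mathbf R}-\mathbf R\|\le1/2$. Together with (S.5), this yields
$$\max_{h(\beta)\le N}|\widehat{\mathfrak m}(\theta^\beta)-\mathfrak m(\theta^\beta)|\le k^{Ck}n^{-\kappa/4}. \tag{S.7}$$

*Removal of the weight.* Let $y=\Delta(Ao)/M^{2p}$, which lies in $[M^{-4p},1]$, and let $w=y^kQ(Ao)$. By the negative binomial formula, $w$ is the probability of at least $k$ successes in $L_0k$ trials with success probability $y$. Chernoff's bound gives
$$0\le1-w\le\exp\{k-(1-e^{-1})L_0ky\}\le e^{-k}.$$
By (7),
$$\mathfrak m(Q)=\frac{Ew}{Ey^k}\ge\frac12,\qquad \frac{\mathfrak m(QF_u)}{\mathfrak m(Q)}=\frac{E\{wF_u(Ao)\}}{Ew}.$$
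For $|u|\le\tau_n$,
$$|F_u(Ao)-e^{\iota u^{\rm T}X}|\le(M\tau_n)^{k+1}/(k+1)!\le e^{-k}.$$
Also $|w/Ew-1|\le2e^{-k}$. The ratio $\mathfrak m(QF_u)/\mathfrak m(Q)$ is therefore within $3e^{-k}$ of $\phi_X(u)$.

The polynomials $Q$ and $QF_u$ belong to $\mathcal P_N$, and their absolute coefficients sum to at most $e^{Ck}$. By (S.7), replacing $\mathfrak m$ by $\widehat{\mathfrak m}$ changes the ratio by at most $k^{Ck}n^{-\kappa/4}$. This is at most $e^{-k}$ when $c_0$ is small. Projection onto the unit disc cannot increase the error. ∎

## S.4 Proof of Theorem 3

### S.4.1 Upper Bounds

On the event where the approximation in Lemma 2 holds, Plancherel's identity gives
$$\|\widehat f-f_X\|_2^2\le C\tau_n^pe^{-2k}+C\tau_n^{-2s}.$$
Off that event, the loss is at most $C(1+\tau_n^p)$. This proves the first bound.

For laws $\mu$ and $\mu'$ on $\{|x|\le M\}$, with characteristic functions $\phi$ and $\phi'$,
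$$d_W(\mu,\mu')\le C/\tau_n+C\tau_n^p\sup_{|u|\le\tau_n}|\phi(u)-\phi'(u)|. \tag{S.8}$$
To see this, take a 1-Lipschitz test function on the ball that vanishes at the origin. Extend it to a $C$-Lipschitz function supported in $\{|x|\le2M\}$. Convolve it with a Schwartz kernel of integral one, scaled so that its Fourier transform is supported in $\{|u|\le\tau_n\}$. This changes the function uniformly by at most $C/\tau_n$. Fourier inversion bounds the integral of the smoothed function against $\mu-\mu'$ by the second term of (S.8).

On the same event, the characteristic function of $\widehat\mu$ is within $9e^{-k}$ of $\phi_X$ on $\{|u|\le\tau_n\}$. Off it, $d_W\le2M$. The second bound follows. ∎

### S.4.2 Lower Bounds

We use moment matching and the Hermite expansion, as in Cai and Low (2011) and Wu and Yang (2020). In this subsection, $k=\lceil2/\rho_n\rceil$.

Let $f_0$ be a smooth even density supported in $[-1,1]$ and positive on $[0,1/2]$. Let $\psi\neq0$ be smooth and supported in $(0,1)$, with $\int\psi=0$. Consider
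$$\delta(x)=\sum_{j=0}^{2k-1}a_j\psi(4kx-j),\qquad a\in[-1,1]^{2k}.$$
Requiring $\int x^i\delta=0$ for $0\le i<k$ imposes at most $k$ linear constraints. An extreme point of the resulting polytope has at least $k$ coordinates equal to $\pm1$. For this choice,
$$\|\delta\|_\infty\le C,\qquad \|\delta\|_2\ge c,\qquad \|\delta\|_{H^s}\le Ck^s,\qquad \int\Big|\int_{-\infty}^x\delta\Big|\,dx\ge c/k.$$
The Sobolev bound follows by differentiation for integer $s$, and by interpolation otherwise.

Put $f_1=f_0+c'k^{-s}\delta$, with $c'$ small enough that $f_1$ is a density. Let $X$ have independent coordinates, the first with density $f_0$ or $f_1$ and the others with density $f_0$. With $\Lambda=I$ and standard normal errors, both models lie in $\mathcal M_s$ for large $M$. Their densities are at least $ck^{-s}$ apart in $L_2$. Taking $s=0$ instead gives two models in $\mathcal M$ that are at least $c/k$ apart in $d_W$.

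The rescaled mean of the first coordinates of the replicates is sufficient for the pair. It has the law of $\sqrt m\,X_1+{\rm Normal}(0,1)$. Under $f_0$, Jensen's inequality shows that its density is at least $e^{-m/2}$ times the standard normal density. The Hermite expansion then bounds the chi-square divergence for one subject by
$$e^{m/2}\sum_{j\ge k}\frac{m^j}{j!}\Big\{\int x^j(f_1-f_0)\Big\}^2\le 4e^{m/2}\sum_{j\ge k}\frac{m^j}{j!}=o(1/n).$$
The total variation distance between the two $n$-sample laws thus tends to zero. Le Cam's two-point inequality gives both lower bounds. ∎

## S.5 Proofs of the Results of Section 5

### S.5.1 Proof of Theorem 4

We follow the testing approach of Ghosal, et al. (2000), with tests built from an estimator as in Giné and Nickl (2011). Apply Lemma 2 with $\kappa=1/(2+2b)$, and put
$$U_n=\Big\{\eta:\sup_{|u|\le\tau_n}|\phi_\eta(u)-\phi_{\eta_0}(u)|>8e^{-k}\Big\}.$$
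Reject $\eta_0$ when $\sup_{|u|\le\tau_n}|\widehat\phi-\phi_{\eta_0}|>4e^{-k}$. The type I error, and the type II error at every $\eta\in U_n$, are at most $\exp(-n^{1-\kappa})$.

Let $\mathcal L_n(\eta)$ be the likelihood ratio of $\eta$ to $\eta_0$. Let $\mathcal B_n$ be the set in (8) for $\delta_n=n^{-1/(1+b)}$. By Jensen's inequality,
$$\int\mathcal L_n\,d\Pi\ge\Pi(\mathcal B_n)e^{-Y_n},\qquad Y_n=-\int\log\mathcal L_n(\eta)\,\Pi(d\eta\mid\mathcal B_n).$$
Since $E(\log\mathcal L_n)_+\le E\mathcal L_n\le1$, we have $E(Y_n)_+\le n\delta_n+1$. Also, $n\delta_n=\delta_n^{-b}=o(n^{1-\kappa})$. Markov's inequality then gives $\int\mathcal L_n\,d\Pi\ge\exp(-n^{1-\kappa}/2)$ with probability tending to one.

By Fubini's theorem, the expectation of $\int_{U_n}\mathcal L_n\,d\Pi$ over the acceptance region is at most $\exp(-n^{1-\kappa})$. Hence $\Pi(U_n\mid\text{data})\to0$ in probability. Outside $U_n$, inequality (S.8) gives the Wasserstein bound. On $\mathcal M_s\setminus U_n$, Plancherel's identity gives the $L_2$ bound. ∎

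### S.5.2 Proof of Corollary 1

The standardized error densities are uniformly bounded and uniformly sub-Gaussian. Within any fixed ball, consider the configurations $w$ that are not regular, or for which $\pi(w)$ has a diagonal entry below $c$. Their Lebesgue measure tends to zero with $c$, so part 3 of Conditions 2 holds uniformly. B-splines are nonnegative and sum to one, so the entries of $\Lambda$ stay in their stated ranges. The prior and the true model therefore lie in $\mathcal M$ for some $M$.

Let $H$ be the mixing measure of the errors before standardization. Let the subscript $0$ mark true values, and let $\gamma\le1$ be a Hölder exponent of $\Lambda_0$.

Given $X$ and the component parameters of the $m$ errors, the observations are jointly normal. Their mean and covariance range over a compact set of nondegenerate values. On that set, Kullback–Leibler divergence is at most a constant times the distance between parameters. The standardizing constants are Lipschitz functions of $H$ in $d_W$. Coupling the latent variables optimally and using joint convexity of $d_{KL}$ gives
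$$d_{KL}(p_{\eta_0},p_\eta)\le C\{d_W(\mu_\eta,\mu_{\eta_0})^\gamma+\|\Lambda-\Lambda_0\|_\infty+d_W(H,H_0)\}.$$

It remains to show that each term on the right is at most $\delta$ with prior probability at least $\exp(-\delta^{-C})$.

For the two mixtures, discretize the true mixing law on a grid of mesh $\delta'$, a suitable power of $\delta$. This uses $N_0\le\delta^{-C}$ components, and that value of $N_0$ has prior probability at least $e^{-CN_0}$. The Dirichlet weights fall within $\delta'$ of their targets in $\ell_1$, and the uniform parameters within $\delta'$ of theirs, with probability at least $\exp\{-CN_0\log(N_0/\delta')\}$. Each inverse Wishart covariance lies between $\delta'^2I$ and $2\delta'^2I$ with probability at least $\exp(-C\delta'^{-2})$. In that case, the truncated kernel is within $C\delta'$ of the point mass at its location parameter in $d_W$.

For the splines, use as target coefficients the values of $\Lambda_0$ at points in the supports of the basis functions. With $\delta^{-C}$ basis functions, the resulting spline is uniformly within $\delta/2$ of $\Lambda_0$. The prior probability of that number of knots, with every coefficient within $\delta/2$ of its target, is at least $\exp(-\delta^{-C})$.

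The three parts of the prior are independent, so (8) holds and Theorem 4 applies. ∎
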